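\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\bx}{\mathbf x}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Disc}{Disc}

\begin{document}

\title{Systems of ternary quadratic forms that are determined by their simultaneous representations over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oishi-Tomiyasu proved that a non-singular anisotropic pair of linearly independent ternary quadratic forms is determined by its simultaneous representations over $\Q$, up to equivalence and a constant factor. We remove the constant factor, the non-singularity and anisotropy assumptions, and the restriction to pairs. A system of at least two linearly independent ternary forms is determined up to equivalence by its representations over $\Q$ if and only if it is not of one of five explicit degenerate types. In particular, all anisotropic systems and all pairs with non-zero discriminant are determined. Apart from the case of isotropic pairs with non-zero discriminant, the classification is proved over every number field. The proof combines a local comparison with reciprocity laws, Ch\^atelet surfaces and ranks of quadratic twists of elliptic curves.
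\end{abstract}

\section{Introduction}

This article asks when a tuple of ternary quadratic forms can be recovered from the set of its values. A single positive-definite ternary form is determined by its values at integral points if multiplicities are counted \cite{Sch}. Without multiplicities it is not, and in 1997 Kaplansky proposed a description of all coincidences. Oishi-Tomiyasu \cite{OT} revised his list after a computer search, and Ju \cite{Ju} proved that coincidences outside the original list do occur. A real form that is not proportional to a rational one amounts to a tuple of at least two rational forms. This led in \cite{OT} to the question for tuples and rational points, which is our subject.

Let $k$ be a number field. A \textit{system} is a tuple $Q=(A_1,\dots,A_s)$ of $s\ge2$ linearly independent quadratic forms in $\bx=(x,y,z)$ over $k$. It is a \textit{pair} if $s=2$. Its set of \textit{simultaneous representations} is
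\[
S(Q):=\{Q(\bx):\bx\in k^3\}\subset k^s .
\]
It is \textit{anisotropic} if $Q(\bx)\neq0$ for all $0\ne\bx\in k^3$. We write $Q\sim Q'$ if $Q'(\bx)=Q(\bx w)$ for some $w\in GL_3(k)$. We say that $Q$ is \textit{determined by its representations}, or simply \textit{determined}, if $S(Q')=S(Q)$ implies $Q'\sim Q$ for every system $Q'$. This property is invariant under the natural action of $GL_3(k)\times GL_s(k)$.

The main theorem of \cite{OT} concerns anisotropic pairs over $\Q$ whose determinant form $\det(uA_1+vA_2)$ is not identically zero. It states that if two such pairs satisfy $S(Q)=S(Q')$, then $rQ\sim r'Q'$ for some non-zero integers $r,r'$. We know of no later improvement. The following theorem settles the question over $\Q$ completely.

Call a system \textit{exceptional} if its orbit under $GL_3(k)\times GL_s(k)$ contains one of the following:
\begin{enumerate}[(E1)]
\item $(x^2-dy^2,\ yz)$ for some $d\in k$, possibly $0$,
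\item $(xy,\ y^2+xz)$,
\item $(xy,\ xz)$,
\item $(x^2,\ y^2,\ (x+y)z)$,
\item $(x^2,\ xy,\ y^2+xz)$.
\end{enumerate}

\begin{thm}\label{thm:Q}
A system over $\Q$ is determined by its representations if and only if it is not exceptional. In particular, $S(Q)=S(Q')$ implies $Q\sim Q'$ whenever $Q$ is anisotropic, and whenever $Q$ is a pair whose determinant form has non-zero discriminant.
\end{thm}

\begin{thm}\label{thm:k}
Let $Q$ be a system over a number field, other than an isotropic pair whose determinant form has non-zero discriminant. Then $Q$ is determined by its representations if and only if it is not exceptional. In particular, every anisotropic system over a number field is determined.
\end{thm}

We have not settled the case excluded in Theorem~\ref{thm:k} when $k\ne\Q$, and we make no claim about Kaplansky's integral problem.

Neither of the restrictions ``at least two forms'' and ``three variables'' can be dropped. A single isotropic form of rank three represents all of $\Q$. The quaternary pair $(xy+zt,\ y^2+xz+t^2)$ has the separable determinant form $(u^4-4v^4)/16$, but it represents all of $\Q^2$, and so do all its transforms by $GL_2(\Q)$.

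Theorem~\ref{thm:Q} is not a local statement, even for anisotropic pairs. For example, $Q=(z^2-13x^2-17y^2,\ xy)$ and $221Q$ are inequivalent over $\Q$, yet they have the same representations over every completion of $\Q$ (see the end of Section~\ref{sec:canonical}).

The proof runs as follows. A pair with non-zero discriminant is described by a cubic algebra $R$ and an element $\delta\in R^\times$. As in \cite{OT}, we first compare two pairs locally at the singular members of their pencils (Section~\ref{sec:canonical}). This leaves two cases. The first is a family of anisotropic pairs. There we find a vector that is represented by one pair and is excluded for the other by a reciprocity law (Section~\ref{sec:aut}). The second is the isotropic case, where a vector is represented exactly when an associated elliptic curve has a rational point outside its $2$-torsion. There we choose the direction of the vector so that one of the two curves has a point of order $3$, and use theorems of Kriz--Li and Smith to choose a suitable multiple (Section~\ref{sec:twist}). Systems with $s\ge3$ are treated by Hilbert's irreducibility theorem (Section~\ref{sec:proof}), and degenerate systems by a direct argument (Section~\ref{sec:deg}). The theorem of \cite{OT} is not used.

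For three-dimensional lattices, the setting of the crystallographic problem in \cite{OT}, we obtain the following. It says that a lattice not similar to an integral one is determined, up to isometry and commensurability, by the rational multiples of the lengths of its vectors.

\begin{cor}\label{cor:real}
Let $f,g$ be positive-definite real ternary quadratic forms with $f(\Q^3)=g(\Q^3)$. If $f$ is not proportional to a rational form, then $g(\bx)=f(\bx w)$ for some $w\in GL_3(\Q)$.
\end{cor}

\section{Notation and symbols}

Throughout, $k$ is a number field with algebraic closure $\bar k$ and completions $k_v$. An element is a \textit{square at $v$} if it is a square in $k_v$. The Hilbert symbol is $(a,b)_v$. At an odd prime $v$ where $b$ is a unit, it equals $-1$ exactly when $b$ is a non-square and $a$ has odd valuation. We write $N(d)$ for the group of non-zero values of $x^2-dy^2$ over $k$, and $\OO_\Sigma$ for the ring of $\Sigma$-integers. Norm and trace are denoted by $\Nm$ and $\Tr$.

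A prime $v$ of a finite extension $F/k$ has \textit{degree one} if $k$ is dense in $F_v$. We use Chebotarev's theorem in the following form: if some elements of $F^\times$ are independent modulo squares, then every pattern of squares and non-squares among them occurs at infinitely many primes of degree one. In particular, any two non-squares are both non-squares at infinitely many such primes.

A \textit{base point} of a system is a common zero of its forms in $\PP^2(\bar k)$. It is \textit{multiple} if the gradients of the forms at that point span a space of dimension at most one. A system is \textit{degenerate} if it has a multiple base point. Thus a non-degenerate system has a finite and reduced, possibly empty, scheme of base points. For a pair, it is classical that non-degeneracy is equivalent to $\Disc(Q)\ne0$, where $\Disc(Q)$ is the discriminant of the determinant form.

Each of (E1)--(E5) has the multiple base point $(0:0:1)$. Hence exceptional systems are degenerate and isotropic. None of them can be written in two variables.

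\section{Preliminaries for the main theorems}

\begin{lem}\label{lem:single}
Let $A$ be a quadratic form over $k$ in at most three variables.
\begin{enumerate}[(i)]
\item If every value of $A$ is $c$ times a square, for a fixed $c\in k$, then $A=c\ell^2$ for a linear form $\ell$.
\item If $d$ is a non-square and the set of non-zero values of $A$ is $N(d)$, then $A$ is equivalent to $x^2-dy^2$.
\end{enumerate}
\end{lem}

\begin{proof}
If $A$ contains a hyperbolic plane over $k_v$, then by density its values over $k$ meet every square class of $k_v^\times$. This happens for infinitely many $v$ if $A$ has rank $2$, and for almost all $v$ if $A$ has rank $3$. This proves (i), and shows that $A$ has rank $2$ in (ii). In that case $A$ represents $1$, so it is equivalent to $x^2-d'y^2$. Since $N(d')=N(d)$, the elements $d$ and $d'$ are squares at the same places. Hence $dd'$ is a square.
\end{proof}

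The next lemma is a standard use of Hilbert's irreducibility theorem.

\begin{lem}\label{lem:hilbert}
Let $Q_1:\mathbb A^3\to\mathbb A^s$ and $Q_2:\mathbb A^n\to\mathbb A^s$ be given by quadratic forms over $k$, with $Q_1(k^3)\subset Q_2(k^n)$. Assume that $Q_2$ is a finite morphism over an open set $U\subset\mathbb A^s$ that meets the image of $Q_1$. Then $Q_1=Q_2\circ\varphi$ for a rational map $\varphi$ over $k$. If $Q_2$ has no non-trivial zero over $\bar k$, then the assumption holds and $\varphi$ is linear.
\end{lem}

\begin{proof}
The fibre product of $Q_1$ and $Q_2$ is finite over $Q_1^{-1}(U)$, and every $k$-point of $Q_1^{-1}(U)$ lifts to it. These points do not form a thin set \cite[Ch.~9]{Se}, so there is a rational section. This gives $\varphi$.

If $Q_2$ has no non-trivial zero, it is a finite morphism. The components of $\varphi$ are then integral over $k[x,y,z]$, hence polynomials. Moreover $Q_2$ annihilates neither the highest nor the lowest homogeneous part of $\varphi$, so both have degree one.
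\end{proof}

The following proposition is proved in Section~\ref{sec:deg}, using only these two lemmas.

\begin{prop}\label{prop:deg}
A degenerate system over $k$ is determined if and only if it is not exceptional. An exceptional system shares its representations with infinitely many inequivalent systems.
\end{prop}

\section{A canonical form for pairs with $\Disc\neq0$}\label{sec:canonical}

Put $W=k^2$. The following description is familiar from $2$-descent on elliptic curves.

\begin{lem}\label{lem:canonical}
For a non-degenerate pair $Q$ there are a cubic \'etale $k$-algebra $R$, an element $\delta\in R^\times$ of square norm, and a linear surjection $\iota:R\to W$ with kernel $k$, such that
\[
Q(\xi)=\iota(\delta\xi^2)
\]
under a linear identification of $k^3$ with $R$. The pair is isotropic if and only if $\delta$ is a square in $R$.
\end{lem}

\begin{proof}
After a change of basis of $W$, we have $Q=(A,B)$ with $\det A\ne0$. The operator $\theta=A^{-1}B$ is self-adjoint for $A$, and its characteristic polynomial $f$ is separable. Hence $k^3$ is free of rank one over $R=k[\theta]$, and $Q(\xi)=\iota_0(\delta_0\xi^2)$ for some $\delta_0\in R^\times$, where
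\[
\iota_0(\rho)=\bigl(\Tr(\rho/f'(\theta)),\ \Tr(\theta\rho/f'(\theta))\bigr).
\]
By Euler's formulas, $\iota_0$ is surjective with kernel $k$. Put $\delta=\delta_0\Nm\delta_0$ and $\iota=\iota_0/\Nm\delta_0$.

The pair is isotropic if and only if $\delta\xi^2=a$ for some $\xi\in R$ and $a\in k^\times$. Taking norms shows that such an $a$ is a square, and the last assertion follows.
\end{proof}

Let $\rho\mapsto\rho_i$ $(i=1,2,3)$ be the three homomorphisms $R\to\bar k$, with images $k_i$. We call the $\rho_i$ the conjugates of $\rho$. There are pairwise independent vectors $\epsilon_i\in W\otimes k_i$ with
\begin{equation}\label{eq:eps}
\iota(\rho)=\rho_1\epsilon_1+\rho_2\epsilon_2+\rho_3\epsilon_3,\qquad \epsilon_1+\epsilon_2+\epsilon_3=0 .
\end{equation}
We call the lines $\bar k\epsilon_i$ the \textit{singular lines} of $Q$. The Galois group permutes them as it permutes the three homomorphisms. Hence they determine $R$, and $k_i$ is the field of definition of the $i$-th line.

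We mark the data of a second pair $Q'$ with primes. If $Q'$ has the same singular lines as $Q$, then $\epsilon_i'=c_i\epsilon_i$ after renumbering, and the $c_i$ are equal by \eqref{eq:eps}. In this situation we may therefore assume
\begin{equation}\label{eq:same}
R'=R,\qquad \iota'=r\iota\quad\text{with } r\in k^\times .
\end{equation}

For a finite extension $F/k$ and $0\ne w\in W\otimes F$, let $\Pi(w)$ be the set of primes $v$ of $F$ of degree one such that $w$ is not in the closure of $S(Q)$ in $W\otimes F_v$. This set depends on $Q$ only through $S(Q)$.

\begin{lem}\label{lem:local}
If $w$ lies on no singular line, then $\Pi(w)$ is finite. If $w=c\epsilon_i$, then, with finitely many exceptions, $\Pi(w)$ consists of the primes of degree one at which $\delta_i$ is a non-square and $c$ is a square.
\end{lem}

\begin{proof}
For $v$ of degree one, $S(Q)$ and $Q(R\otimes F_v)$ have the same closure.

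If $w=\iota(\rho)$ lies on no singular line, the $\rho_i$ are distinct. Over $\bar k$, the curve $Q=w$ is given by $\delta_i\xi_i^2=x+\rho_i$ $(i=1,2,3)$, so it is smooth and irreducible. By Weil's bound and Hensel's lemma it has $F_v$-points for almost all $v$.

Let $w=c\epsilon_i$. Then $k_i\subset F$, and $R\otimes F=F\times M$ with $M$ quadratic over $F$. Write $\xi=(z,\omega)$ and $\delta=(\delta_i,\beta)$. The vector $Q(\xi)$ is a multiple of $\epsilon_i$ if and only if $\beta\omega^2$ is a scalar, and then
\[
Q(\xi)=(\delta_iz^2-\beta\omega^2)\epsilon_i .
\]
The condition that $\beta\omega^2$ be a scalar is the vanishing of a binary quadratic form in $\omega$. Modulo squares, the discriminant of that form is $\Nm\beta$, which has the same square class as $\delta_i$.

Choose $\omega_0\ne0$ over $F(\sqrt{\delta_i})$ such that $b=\beta\omega_0^2$ is a scalar, necessarily non-zero. At almost every $v$ where $\delta_i$ is a square, the form $\delta_iz^2-bt^2$ is unimodular and represents the unit $c$. Thus $v\notin\Pi(w)$.

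If $\delta_i$ is a non-square at $v$, the condition forces $\omega=0$. In particular $Q$ is anisotropic over $F_v$, so $Q(R\otimes F_v)$ is closed. It contains $c\epsilon_i$ if and only if $c/\delta_i$ is a square at $v$. For almost all $v$, this means that $c$ is a non-square.
\end{proof}

\begin{prop}\label{prop:compare}
Let $Q,Q'$ be non-degenerate pairs with $S(Q)=S(Q')$. Then one of the following holds:
\begin{enumerate}[(i)]
\item $Q\sim Q'$;
\item both pairs are isotropic;
\item there are a quadratic \'etale algebra $K$, a linear identification $W=K$, an element $\mu\in K^\times$, and an element $d\in k^\times$ that is not a square in $K$, such that
\[
Q\sim z^2-d\omega^2,\qquad Q'\sim\mu^2(z^2-d\omega^2)\qquad(z\in k,\ \omega\in K).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\delta_i$ is not a square in $k_i$, and take $F=k_i$. Then $\Pi(\epsilon_i)$ is infinite, so $\bar k\epsilon_i$ is also a singular line of $Q'$. Number the lines of $Q'$ so that $\epsilon_i'=c_i\epsilon_i$. By Lemma~\ref{lem:local}, at almost all primes of $k_i$ of degree one,
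\[
\delta_i\text{ is a non-square}\iff\delta_i'\text{ is a non-square and }c_i\text{ is a square}.
\]
Chebotarev's theorem shows first that $c_i$ is a square in $k_i$, and then that $\delta_i\delta_i'$ is. The same argument applies with $Q$ and $Q'$ exchanged.

Let $I$ be the set of $i$ for which $\delta_i$ is not a square in $k_i$. It is stable under the Galois group, and $|I|\ne1$ because $\Nm\delta$ is a square. If $I$ is empty, (ii) holds. If $|I|=3$, we have \eqref{eq:same}, and $r\delta'/\delta$ is a square in $R$. This gives (i).

If $I=\{1,2\}$, then $R=R'=k\times K$, and $\iota'(0,\omega)=\iota(0,\mu^2\omega)$, where $\mu^2$ has the conjugates $c_1,c_2$. The $K$-component of $\delta$ has square norm, so it lies in $dK^{\times2}$ for some $d\in k^\times$ by Hilbert's Theorem~90. Both $\delta$ and $\delta'$ are then equal to $(1,d)$ modulo squares. Identifying $K$ with $W$ by $\omega\mapsto-\iota(0,\omega)$ gives (iii).
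\end{proof}

Over a completion $k_v$, a non-degenerate isotropic pair represents every vector $\iota(\rho)$, since $x+\rho$ is a square when $x$ is a sufficiently large square. At each place of $\Q$, one of $13$, $17$, $221$ is a square. This proves the local claim about $Q$ and $221Q$ in the introduction. The two pairs are inequivalent because their determinant forms differ by the non-square factor $221^3$.

\section{Automorphisms of the set $\{z^2-d\omega^2\}$}\label{sec:aut}

This section treats case (iii) of Proposition~\ref{prop:compare}. Write $K=k[X]/(X^2-D)$, where $D$ is $1$ or a non-square, and denote the class of $X$ by $\sqrt D$. Then $d_1:=d$ and $d_2:=D/d$ are non-squares in $k$. Put $S=\{z^2-d\omega^2: z\in k,\ \omega\in K\}$.

\begin{prop}\label{prop:aut}
If $\mu\in K^\times$ and $\mu^2S=S$, then $\mu^2\in k^{\times2}$.
\end{prop}

For $\kappa\in K^\times$ put $T(\kappa)=\{\lambda\in k^\times:\lambda\kappa^2\in S\}$. Since $\omega^2\in k$ exactly when $\omega\in k\cup k\sqrt D$, we have
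\[
T(1)=N(d_1)\cup N(d_2).
\]
For $\kappa=m+n\sqrt D\in K^\times$ with $mn\ne0$, define anisotropic forms in $\bt=(t_1,t_2)$ by
\[
F_1(\bt)=t_1^2-d_1t_2^2,\qquad F_2(\bt)=m^2t_2^2-d_2n^2t_1^2 .
\]
Their resultant is $(m^2-Dn^2)^2\ne0$.

\begin{lem}\label{lem:T}
If $mn\neq0$, then $T(\kappa)$ is the union of the classes $F_1(\bt)F_2(\bt)k^{\times2}$ for $0\ne\bt\in k^2$.
\end{lem}

\begin{proof}
Put $\omega=x+y\sqrt D$ and $\sigma=m/n$. The equation $z^2-d\omega^2=\lambda\kappa^2$ is equivalent to
\[
\lambda=-dxy/(mn),\qquad z^2=d(x-\sigma y)(x-Dy/\sigma).
\]
The non-zero solutions of the second equation are given by $(x-\sigma y,\ x-Dy/\sigma,\ z)=u(t_1^2,\,dt_2^2,\,dt_1t_2)$ with $u\in k^\times$ and $\bt\ne0$. Solving for $x$ and $y$ yields $\lambda=\bigl(ud/(m^2-Dn^2)\bigr)^2F_1(\bt)F_2(\bt)$.
\end{proof}

The computations with Hilbert symbols in the next two lemmas are explicit second descents, in the spirit of \cite{Ca}. In both, $\Sigma$ is a finite set of places of $k$ that contains the archimedean and dyadic places, such that $\OO_\Sigma$ is principal and $d_1,d_2\in\OO_\Sigma^\times$. After scaling, any $\bt\ne0$ is a primitive vector of $\OO_\Sigma^2$.

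\begin{lem}\label{lem:generic}
If $\kappa=m+n\sqrt D\in K^\times$ and $mn\ne0$, then $T(\kappa)\ne T(1)$.
\end{lem}

\begin{proof}
Suppose first that $D$ is a non-square. For $i=1,2$ choose a prime $\fq_i\notin\Sigma$ at which $d_i$ is a square and $d_{3-i}$ is not. At $\fq_i$ the form $F_i$ is hyperbolic, while all non-zero values of $F_{3-i}$ have even valuation. By weak approximation, some value of $F_1F_2$ has odd valuation at both $\fq_1$ and $\fq_2$. It lies in neither $N(d_2)$ nor $N(d_1)$.

Now let $D=1$, so that $T(1)=N(d)$. Put $L=k(\sqrt d)$ and denote its conjugation by a bar. We have $F_1F_2=\Phi\bar\Phi$, where
\[
\Phi(\bt)=c(t_1-\theta_1t_2)(t_1-\theta_2t_2),\qquad c=-n/\sqrt d,\quad\theta_1=\sqrt d,\quad\theta_2=m\sqrt d/n .
\]
The elements $c$, $\theta_j$ and $\bar\Phi(\theta_j,1)$ are non-zero. Enlarge $\Sigma$ so that they are $\Sigma$-units of $L$.

By Dirichlet's theorem for ray classes, there are $\pi,\varpi\in L$ with the following properties:
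\begin{itemize}
\item both are squares at all places above $\Sigma$;
\item they generate primes $\fp\ne\bar\fp$ and $\fq\ne\bar\fq$, respectively, not above $\Sigma$;
\item $\varpi$ is a non-square unit at both $\fp$ and $\bar\fp$.
\end{itemize}
Put $p=\pi\bar\pi$ and $q=\varpi\bar\varpi$. Then $q$ is a square at $\fp$ and $\bar\fp$. The product formula for Hilbert symbols over $L$ gives three further facts:
\begin{itemize}
\item every $\Sigma$-unit is a square at $\fp$ and $\bar\fp$;
\item $\pi$ is a non-square at both $\fq$ and $\bar\fq$;
\item $(p,\pi)_\fp$ and $(p,\pi)_{\bar\fp}$ have a common value $\nu$.
\end{itemize}

Suppose that $\lambda\in\{p,pq\}$ lies in $T(\kappa)$. Then $\phi\bar\phi\in\lambda k^{\times2}$, where $\phi=\Phi(\bt)$ and $\bt$ is primitive. If a prime $\fr$ of $L$ not above $\Sigma$ divides $\phi$, then $t_1\equiv\theta_jt_2$ for some $j$, so
\begin{equation}\label{eq:cong}
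\bar\phi\equiv t_2^2\,\bar\Phi(\theta_j,1)\not\equiv0\pmod\fr .
\end{equation}
Hence $\phi$ has even valuation at every prime that is not above $\Sigma$ and does not divide $\lambda$. It follows that $(\phi,\pi)_\fr=1$ at all places $\fr$ not dividing $\lambda$.

One of $\fp,\bar\fp$, say $\fr$, divides $\phi$. By \eqref{eq:cong}, $\bar\phi$ is a square at $\fr$. Thus $\phi$ is a square at $\bar\fr$, and $\phi/p$ is a square at $\fr$. So $\fp$ and $\bar\fp$ together contribute $\nu$ to the product of the symbols $(\phi,\pi)$. If $\lambda=pq$, then $\phi$ has odd valuation at exactly one of $\fq,\bar\fq$, and these two primes together contribute $-1$.

The product formula therefore requires $\nu=1$ if $\lambda=p$, and $\nu=-1$ if $\lambda=pq$. So one of the two elements $p,pq$ of $N(d)$ is not in $T(\kappa)$.
\end{proof}

For the last case we need the theorem of Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer that the Brauer--Manin obstruction is the only obstruction to the Hasse principle and to weak approximation on Ch\^atelet surfaces \cite[Theorem 8.11]{CSS}. Let $a,e\in k^\times$, with $d_1,d_2,e$ independent modulo squares. The Brauer group of a smooth proper model of $X^2-eY^2=aF_1(t,1)F_2(t,1)$ is generated, modulo constants, by the quaternion algebra $(F_1(t,1),e)$. The theorem therefore takes the following form.

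\begin{description}
\item[(Ch)] Suppose that for every place $v$ a vector $\bt_v\in k_v^2$ is given with $F_1F_2(\bt_v)\ne0$ and $(aF_1F_2(\bt_v),e)_v=1$, and that $\prod_v(F_1(\bt_v),e)_v=1$. Then there is $\bt\in k^2$ with $aF_1F_2(\bt)\in N(e)$ whose image in $\PP^1(k_v)$ is arbitrarily close to that of $\bt_v$ at any prescribed finite set of places.
\end{description}

\begin{lem}\label{lem:D}
If $D$ is a non-square, then $DS\ne S$.
\end{lem}

\begin{proof}
We construct $\kappa$ and $\lambda\in T(\kappa)$ with $D\lambda\notin T(\kappa)$.

\textit{Choice of $\kappa$.} Enlarge $\Sigma$ so that it contains a prime that splits in $K$. Choose a prime $\fp_1\notin\Sigma$ at which $D$ is a non-square. Taking another prime $\fp_2\notin\Sigma$ in the inverse ray class, for a suitable modulus, we obtain a generator $e$ of $\fp_1\fp_2$ that is a square at all places of $\Sigma$. By the product formula for $(D,e)$, the element $D$ is a non-square at $\fp_2$ as well.

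By the unit theorem, $\OO_\Sigma[\sqrt D]$ contains a unit of norm $1$ and infinite order. Let $\kappa=m+n\sqrt D$ be a positive power of it that is congruent to $1$ modulo $e$. Then $mn\ne0$, and the following hold.
\begin{enumerate}[(a)]
\item For primitive $\bt\in\OO_\Sigma^2$, the values $F_1(\bt)$ and $F_2(\bt)$ are coprime, since the resultant is $1$.
\item For $v\in\{\fp_1,\fp_2\}$ and $0\ne\bt\in k_v^2$, one of $F_1(\bt),F_2(\bt)$ is a non-zero square. Indeed, take $\bt$ primitive at $v$. If $t_2$ is a unit then $F_2(\bt)\equiv t_2^2$, and otherwise $F_1(\bt)\equiv t_1^2$.
\end{enumerate}

\textit{Choice of $\lambda$.} For $i=1,2$ choose a prime $\fq_i\notin\Sigma\cup\{\fp_1,\fp_2\}$ at which $d_i$ is a square while $d_{3-i}$ and $e$ are non-squares. Put $Z=\{\fp_1,\fp_2,\fq_1,\fq_2\}$. Since $e$ is a non-square at these four primes, there is $a\in k^\times$ such that $(a,e)_v=-1$ exactly for $v\in Z$ \cite[71:19a]{OM}. Choose local vectors as follows.
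\begin{itemize}
\item At $v=\fp_i$, take $F_i(\bt_v)=D$. This is possible because $F_i$ is equivalent over $k_v$ to a unimodular binary form. By (b), $F_{3-i}(\bt_v)$ is a non-zero square.
\item At $v=\fq_i$, take $F_i(\bt_v)$ of odd valuation. The valuation of $F_{3-i}(\bt_v)$ is necessarily even.
\item At every other place, take $\bt_v=(1,0)$, so that $F_1(\bt_v)=1$ and $F_2(\bt_v)=-d_2n^2$.
\end{itemize}
Then $(F_i(\bt_v),e)_v=-1$ exactly for $v\in\{\fp_i,\fq_i\}$, so (Ch) applies. It gives $\lambda\in T(\kappa)$ such that $D\lambda$ is a square at $\fp_1$ and $\fp_2$, and $(\lambda,e)_v=-1$ exactly for $v\in Z$.

\textit{The obstruction.} Suppose that $F_1(\bt)F_2(\bt)\in D\lambda k^{\times2}$ for a primitive $\bt$. We compute $(F_1(\bt),e)_v$ at every place.
\begin{itemize}
\item Let $v\notin Z$. If $e$ is a square at $v$, the symbol is $1$. Otherwise $v\notin\Sigma$ and $\lambda$ has even valuation. By (a), so has $F_1(\bt)$, and the symbol is again $1$.
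\item At $\fp_1$ and $\fp_2$, the product $F_1(\bt)F_2(\bt)$ is a square. By (b), both factors are squares, and the symbol is $1$.
\item At $\fq_i$, the valuation of $\lambda$ is odd and that of $F_{3-i}(\bt)$ is even. So the symbol is $-1$ at $\fq_1$ and $1$ at $\fq_2$.
\end{itemize}
This contradicts the product formula. By Lemma~\ref{lem:T}, $D\lambda\notin T(\kappa)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:aut}]
The hypothesis gives $T(\mu)=T(1)$. By Lemma~\ref{lem:generic}, $\mu\in k\cup k\sqrt D$, so $\mu^2\in k^{\times2}\cup Dk^{\times2}$. As $S$ is stable under $k^{\times2}$, Lemma~\ref{lem:D} completes the proof.
\end{proof}

\section{Isotropic pairs and quadratic twists}\label{sec:twist}

In this section $k=\Q$, and we prove the following.

\begin{prop}\label{prop:iso}
Let $Q,Q'$ be non-degenerate isotropic pairs over $\Q$. Then $S(Q)\ne\Q^2$, and $S(Q)=S(Q')$ implies $Q\sim Q'$.
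\end{prop}

By Lemma~\ref{lem:canonical} we may assume $Q(\xi)=\iota(\xi^2)$, and likewise for $Q'$. To an element $\rho\in R$ with distinct conjugates we attach the elliptic curve
\[
E_\rho:\ y^2=(x+\rho_1)(x+\rho_2)(x+\rho_3).
\]
For $\lambda\in\Q^\times$, the curve $E_{\lambda\rho}$ is the quadratic twist $E_\rho^\lambda$.

\begin{lem}\label{lem:curve}
The vector $\iota(\rho)$ lies in $S(Q)$ if and only if $E_\rho$ has a rational point with $y\ne0$. Consequently, for all $\lambda$ outside finitely many square classes, $\lambda\iota(\rho)\in S(Q)$ if and only if $E_\rho^\lambda$ has positive rank.
\end{lem}

\begin{proof}
We have $\iota(\rho)\in S(Q)$ if and only if $x+\rho=\xi^2$ for some $x\in\Q$ and $\xi\in R$. In that case $x'=x+\sum_{i<j}\xi_i\xi_j$ satisfies $x'+\rho_1=(\xi_1+\xi_2)(\xi_1+\xi_3)$ and the two symmetric relations. So $\bigl(x',\prod_{i<j}(\xi_i+\xi_j)\bigr)$ is a rational point. Its second coordinate is non-zero because the $\rho_i$ are distinct.

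Conversely, if $P=(x,y)$ is a rational point with $y\ne0$, the duplication formula gives $x(2P)+\rho=\xi^2$, where $\xi_1=\bigl((x+\rho_1)^2-(\rho_1-\rho_2)(\rho_1-\rho_3)\bigr)/2y$.

By Mazur's bound on rational torsion \cite{Ma}, the torsion points of the curves $\lambda y^2=\prod_i(x+\rho_i)$ have their $x$-coordinates in a finite set independent of $\lambda$. Hence only finitely many twists have a torsion point with $y\ne0$.
\end{proof}

Write $w(E)$ for the root number of $E$, and $h(\Delta)$ for the class number of $\Q(\sqrt\Delta)$. We use three known theorems.

\begin{description}
\item[(Sm)] \cite[Theorem 1.1 and Corollary 1.3]{Sm}. For every elliptic curve $E/\Q$, the integers $\lambda$ for which $w(E^\lambda)=1$ and $E^\lambda$ has positive rank have density zero. Infinitely many twists of $E$ have rank zero.

\item[(DH)] \cite{DH}, \cite[Corollary 4]{BV}. Among the imaginary quadratic fields with prescribed completions at finitely many primes, the mean size of the $3$-torsion of the class group is $2$. Hence those with class number prime to $3$ have relative lower density at least $1/2$.

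\item[(KL)] \cite[Theorem 2.1]{KL}. Let $E/\Q$ have a rational point of order $3$, and let $d>0$ be a fundamental discriminant with $d\equiv2\pmod3$. Assume that $E^d$ has no prime of split multiplicative reduction, and that its primes of additive reduction divide $3d$. Let $\Delta<0$ be a fundamental discriminant such that the primes dividing $6d$ and the bad primes of $E^d$ split in $\Q(\sqrt\Delta)$. If $3\nmid h(-3d)h(d\Delta)$, then $L(E^d,s)L(E^{d\Delta},s)$ has a simple zero at $s=1$.
\end{description}

Here (KL) is the case of the cited theorem in which the Eisenstein prime is $3$ and the character is the quadratic character $\chi_d$. The two Bernoulli numbers in that theorem are then $-h(-3d)$ and $-h(d\Delta)$.

The next lemma combines (KL) with (DH) in the same way as \cite{KL}, while also controlling the root number of a second curve. The recent preprint \cite{OA} on Goldfeld's density conjecture would make the point of order $3$ unnecessary; we do not use it.

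\begin{lem}\label{lem:twist}
Let $E,E'$ be elliptic curves over $\Q$. Assume that $E$ has a rational point of order $3$, and that for some prime $p>3$ one of the following holds:
\begin{enumerate}[(a)]
\item $E$ has good reduction and $E'$ has multiplicative reduction at $p$;
\item $E$ has multiplicative reduction at $p$, and $E'=E^r$, where $r$ is a non-square unit at $p$.
\end{enumerate}
Then there are infinitely many fundamental discriminants $\lambda$ such that $E^\lambda$ has positive rank and $(E')^\lambda$ has rank zero.
\end{lem}

\begin{proof}
Let $\Sigma$ consist of $2$, $3$ and the bad primes of $E$ and $E'$. Given classes $c_\ell\in\Q_\ell^\times/\Q_\ell^{\times2}$ for $\ell\in\Sigma$, let $\mathcal D^+$ and $\mathcal D^-$ be the sets of positive and negative fundamental discriminants lying in these classes.

We recall the local root numbers \cite{Ro}. We have $w_\ell=1$ for good or non-split multiplicative reduction, and $w_\ell=-1$ for split multiplicative reduction. For $\ell>3$, a ramified quadratic twist of a curve with good or multiplicative reduction has $w_\ell=\bigl(\frac{-1}{\ell}\bigr)$. With the product formula for $(\lambda,-1)$, this gives, for $\lambda\in\mathcal D^\pm$,
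\begin{equation}\label{eq:root}
w(E^\lambda)=-\operatorname{sgn}(\lambda)\prod_{\ell\in\Sigma}w_\ell(E^{c_\ell})\,(c_\ell,-1)_\ell ,
\end{equation}
and likewise for $E'$.

Take $c_3=-1$, and $c_\ell=\ell$ for $\ell\ne3,p$. We allow two choices of $c_p$. In case (a) they are the two unit classes. In case (b) they are the class of $p$ and the unit class for which $E^{c_p}$ has non-split reduction. In either case the two choices give opposite values of $w_p(E^{c_p})\,w_p((E')^{c_p})$. By \eqref{eq:root}, one of them ensures that
\begin{equation}\label{eq:opp}
w((E')^\lambda)=-w(E^\lambda)\qquad\text{for all }\lambda\in\mathcal D^+\cup\mathcal D^- .
\end{equation}

Every $d\in\mathcal D^+$ satisfies the conditions on the reduction of $E^d$ in (KL). Indeed, the composition factors of $E^d[3]$ are $\chi_d$ and $\chi_{-3d}$, and at a prime of split multiplicative reduction one of them would be locally trivial. This is not the case at any prime dividing $3d$. The only other possible bad prime is $p$, and then the reduction is non-split multiplicative.

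By (DH), the set $\mathcal G$ of $d\in\mathcal D^+$ with $3\nmid h(-3d)$ has positive lower density. Fix $d\in\mathcal G$, and let $\Delta<0$ run over the fundamental discriminants that are squares at the primes of $\Sigma$ and the primes dividing $d$. Then $d\Delta\in\mathcal D^-$, and $\Q(\sqrt{d\Delta})$ runs over the imaginary quadratic fields with the same completions as $\Q(\sqrt d)$ at these primes. By (DH) again, $3\nmid h(d\Delta)$ for a set of $\Delta$ of positive lower density. For such $\Delta$, by (KL) and the Gross--Zagier theorem \cite{GZ}, whichever of $E^d$ and $E^{d\Delta}$ has root number $-1$ has positive rank.

By \eqref{eq:root}, $w(E^\lambda)=-1$ either on all of $\mathcal D^+$ or on all of $\mathcal D^-$. In the first case we vary $d\in\mathcal G$. In the second we fix $d$ and vary $\Delta$. Either way we obtain a set of $\lambda$ of positive lower density for which $E^\lambda$ has positive rank and root number $-1$. By \eqref{eq:opp} and (Sm), $(E')^\lambda$ has rank zero for almost all of them.
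\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
The first assertion follows from Lemma~\ref{lem:curve} and (Sm). For the second, suppose $Q\not\sim Q'$. By Lemmas~\ref{lem:curve} and~\ref{lem:twist}, it suffices to find $\rho\in R$ and $\rho'\in R'$ with $\iota(\rho)=\iota'(\rho')$ such that $E=E_\rho$ and $E'=E_{\rho'}$ satisfy the hypotheses of Lemma~\ref{lem:twist}.

Let $R_0\subset R$ be the plane of elements of trace zero. For $\eta\in R_0$, let $\rho=\rho(\eta)$ be the element with conjugates $(\eta_2\eta_3)^2$, $(\eta_1\eta_3)^2$, $(\eta_1\eta_2)^2$. Let $\rho'$ be the element of trace zero with $\iota'(\rho')=\iota(\rho)$. From $\eta_1+\eta_2+\eta_3=0$ we get
\[
\rho_1-\rho_2=\eta_3^3(\eta_1-\eta_2),\qquad
\prod_i(x+\rho_i)=x^3+\Bigl(x\sum_{i<j}\eta_i\eta_j-(\Nm\eta)^2\Bigr)^2 .
\]
By the first formula and its conjugates, $\eta\mapsto\iota(\rho(\eta))$ defines a morphism $\PP(R_0)\to\PP(W)$ of degree four. We only use rational points $\eta$ outside the finite set that is mapped to singular lines of $Q$ or $Q'$. Then $E_\rho$ and $E_{\rho'}$ are elliptic curves. By the second formula, $(0,(\Nm\eta)^2)$ is a point of order $3$ on $E_\rho$.

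Suppose that some singular line of $Q'$ is not a singular line of $Q$. Choose $\eta^0\in R_0\otimes\bar\Q$ mapping to it. At $\eta^0$ the three numbers $\rho_i$ are distinct, while exactly two of the $\rho_i'$ coincide. Take a large prime $p$ that splits completely in a number field containing all these data. Choose $\eta\in R_0$ congruent to $\eta^0$ modulo a prime above $p$. Then $E_\rho$ has good reduction and $E_{\rho'}$ has nodal reduction at $p$. This is case (a).

Otherwise the singular lines coincide, and we have \eqref{eq:same}. Here $r$ is a non-square because $Q\not\sim Q'$, and $E_{\rho'}\cong E_\rho^r$. One of the fields $k_i$, say $k_3$, has odd degree, so $r$ is a non-square in it. Hence there are arbitrarily large primes $p$ such that $k_3$ embeds in $\Q_p$ and $r$ is a non-square at $p$. Choose $\eta\in R_0$ close to the element of $R_0\otimes\Q_p$ with conjugates $(1,1,-2)$. The conjugates of $\rho$ are then close to $(4,4,1)$, so $E_\rho$ has nodal reduction at $p$. This is case (b).
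\end{proof}

\section{Proofs of Theorems \ref{thm:Q} and \ref{thm:k}}\label{sec:proof}

We return to an arbitrary number field, and first treat systems of three or more forms.

\begin{prop}\label{prop:three}
If $Q,Q'$ are non-degenerate systems with $s\ge3$ and $S(Q)=S(Q')$, then $Q\sim Q'$.
\end{prop}

\begin{proof}
No three base points of $Q$ are collinear, since the base locus contains no line. There are at most three base points, since $s\ge3$. Over $\bar k$, let $Y$ be the blow-up of $\PP^2$ at these points, with exceptional curves $E_b$.

The complete system of conics through the base points maps $Y$ birationally onto a smooth surface $X$. For $0$, $1$, $2$, $3$ base points, $X$ is the Veronese surface, a cubic scroll, a quadric or a plane, respectively. The map $Y\to X$ is the blow-up of the points where the images of two of the $E_b$ meet. As the base scheme is reduced, $Q$ induces a linear projection $X\to\PP^{s-1}$ without base points, which is therefore finite. Thus $X$ is the normalization of the image surface in the function field of $\PP^2$. In particular $Q:\mathbb A^3\to\mathbb A^s$ is generically finite onto its image. The same holds for $Q'$, and the two images have the same Zariski closure.

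Lemma~\ref{lem:hilbert} gives a dominant rational map $\varphi$ with $Q=Q'\circ\varphi$, so $\deg Q=\deg\varphi\cdot\deg Q'$. By symmetry the degrees of $Q$ and $Q'$ are equal, and $\varphi$ is birational. For general $\bx$, the point $\varphi(t\bx)/t$ lies in the finite fibre of $Q'$ over $Q(\bx)$, so it does not depend on $t$. Thus $\varphi$ is homogeneous of degree one. It induces a birational self-map of $\PP^2$, and hence an isomorphism $X\to X'$ of the normalizations.

Consider the components of $Q/x^2$ as rational functions on $X$. Along a prime divisor, the minimum of their orders is odd exactly when the divisor is the image of some $E_b$. The pull-back of $Q'/x^2$ is $(Q/x^2)(x/\varphi_1)^2$, where $\varphi_1$ is the first component of $\varphi$. So $X\to X'$ matches the images of the exceptional curves. It therefore lifts to an isomorphism $Y\to Y'$, which descends to an automorphism of $\PP^2$.

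Consequently $\varphi(\bx)=c(\bx)\,\bx w$ with $w\in GL_3(k)$ and a rational function $c$ over $k$. In the identity $Q(\bx)=c(\bx)^2Q'(\bx w)$, neither system has a common factor. Hence $c$ is constant, and $Q\sim Q'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Q} and \ref{thm:k}]
By Proposition~\ref{prop:deg} we may assume that $Q$ is non-degenerate, with $k=\Q$ if $Q$ is an isotropic pair. Let $S(Q')=S(Q)$. We must show $Q\sim Q'$.

If $Q'$ is non-degenerate, this follows from Propositions~\ref{prop:compare}, \ref{prop:aut} and~\ref{prop:iso} for $s=2$, and from Proposition~\ref{prop:three} for $s\ge3$. If $Q'$ is degenerate, it is not equivalent to $Q$, so it is exceptional by Proposition~\ref{prop:deg}. We may assume that it is one of (E1)--(E5), and we derive a contradiction in each case.

For (E2), (E3), and (E1) with $d\in k^{\times2}$, we have $S(Q')=k^2$. If $Q$ is anisotropic, this is impossible, because some $\Pi(\epsilon_i)$ is non-empty by Lemma~\ref{lem:local}. If $Q$ is isotropic, it contradicts Proposition~\ref{prop:iso}.

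For (E1) with any other $d$, Lemma~\ref{lem:single} allows us to assume $Q=(x^2-dy^2,B)$. If $d=0$, every base point of $Q$ is multiple. If $d$ is a non-square, $S(Q')$ contains no vector $(0,b)$ with $b\ne0$. Then $B(0,0,1)=0$, and $(0:0:1)$ is a multiple base point.

For (E4) and (E5), let $P$ be the pair $(x^2,y^2)$ or $(x^2,xy)$, respectively. It is determined by Proposition~\ref{prop:deg}, so we may assume $Q=(P,C)$. Since $(1,0,b)\in S(Q')$ for all $b\in k$, the polynomial $C(1,0,z)$ takes every value in $k$. Hence $C$ has no term in $z^2$, and $(0:0:1)$ is again a multiple base point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:real}]
The coefficients of a quadratic form span the same $\Q$-vector space as its values on $\Q^3$. Let $\lambda_1,\dots,\lambda_s$ be a basis of this space for $f$, and hence for $g$. Then $s\ge2$, and $f=\sum\lambda_jA_j$ and $g=\sum\lambda_jA_j'$, where $(A_j)$ and $(A_j')$ are anisotropic systems over $\Q$ with the same representations. Theorem~\ref{thm:Q} applies.
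\end{proof}

\section{Case of degenerate systems (proof of Proposition \ref{prop:deg})}\label{sec:deg}

\begin{lem}\label{lem:types}
Under $GL_3(k)\times GL_s(k)$, every degenerate system can be brought to one of the following forms:
\begin{enumerate}[(I)]
\item a system of binary forms in $x,y$ with no common zero in $\PP^1(\bar k)$;
\item $(x^2,\ y^2-dz^2)$ with $d$ a non-square;
\item $(P(x,y),\ z\ell(x,y)+\psi(x,y))$, where $P$ consists of $s-1$ independent binary quadratic forms, $\ell\ne0$ is linear and $\psi$ is quadratic.
\end{enumerate}
\end{lem}

\begin{proof}
If a multiple base point is defined over $k$, move it to $(0:0:1)$. This gives (III), except that $\ell$ may vanish. A binary system is either of type (I) or can be brought to $(x^2,xy)$, which is equivalent to the system $(x^2,xz)$ of type (III).

Suppose that no multiple base point is defined over $k$. The forms have no common factor, since it would define a $k$-rational line of multiple base points. So two general linear combinations meet in a scheme of length four. The base scheme is contained in it and has at least two conjugate points, each of length at least two. Hence the two schemes are equal and are supported on two conjugate points. By Max Noether's theorem, $s=2$.

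Let $x=0$ be the line through the two points. We may write $Q=(xL,B)$, where $L$ is linear and $B(0,y,z)$ is anisotropic. If $L$ were not proportional to $x$, it would be non-zero at the two points, and the gradients of $xL$ and $B$ would be independent there. So $L$ is proportional to $x$, and completing squares gives (II).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deg}]
We first show that each exceptional system shares its representations with infinitely many inequivalent systems.

For (E1), put $A=x^2-dy^2$ and $Q_c=(A,\ yz+cA)$. The set $S(Q_c)$ consists of $0$ and all $(a,b)$ such that $a=A(x,y)$ for some $y\ne0$. It does not depend on $c$. The determinant forms $-(u+cv)v^2/4$ are pairwise non-proportional, so the $Q_c$ are inequivalent. For $d=1$ we have $S(Q_c)=k^2$, which is also the set of representations of (E2) and (E3).

For (E4), put $Q_c=(x^2,\ y^2,\ (x+y)z+cx^2)$. By choosing the sign of $y$, we see that $S(Q_c)$ consists of $0$ and all $(x^2,y^2,b)$ with $(x,y)\ne0$. An equivalence between $Q_c$ and $Q_{c'}$ multiplies $x$ and $y$ by signs, and the terms in $z$ show that the signs agree. Restricting to $x+y=0$ gives $c=c'$.

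For (E5), put $Q_c=(x^2,\ cxy,\ y^2+xz)$ with $c\ne0$. The set $S(Q_c)$ consists of all $(x^2,b,b')$ with $x\ne0$ and all $(0,0,y^2)$. An equivalence between $Q_c$ and $Q_{c'}$ sends $x$ to $\pm x$ and $y$ to $\pm(c'/c)y$. Restricting to $x=0$ gives $c'=\pm c$.

It remains to show that a system $Q$ as in Lemma~\ref{lem:types} is either exceptional or determined. Let $S(Q')=S(Q)$.

\textit{Type (I).} By Lemma~\ref{lem:hilbert}, $Q'=Q\circ\varphi$ for a linear map $\varphi:k^3\to k^2$. It is surjective because the forms of $Q'$ are independent. So $Q$ is determined.

\textit{Type (II).} By Lemma~\ref{lem:single} we may assume $Q'=(L^2,\ y^2-dz^2)$ with $L$ linear. If $L$ involves $x$, then $Q'\sim Q$. Otherwise $Q'$ is of type (I), and the previous case gives $Q\sim Q'$.

For type (III), let $0\ne\bt\in k^2$ satisfy $\ell(\bt)=0$. A change of the variable $z$ alters $\psi$ by an arbitrary multiple of $\ell$. In particular, if $P(\bt)\ne0$, then $\psi$ can be removed by the action of $GL_3(k)\times GL_s(k)$.

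\textit{Type (III), $s=2$.} If $P(\bt)\ne0$, take $\ell=y$ and complete the square in $P$ to obtain (E1). If $P(\bt)=0$, take $\ell=x$. Then $Q$ becomes $(xy,\ cy^2+xz)$, which gives (E2) or (E3), or it becomes $(x^2,\ cy^2+xz)$.

In the last case we apply Lemma~\ref{lem:single}(i) to the first form of $Q'$, and then to the restriction of the second form to $x=0$. This allows us to assume $Q'=(x^2,\ cy^2+xL)$ with $L$ linear. If $c=0$, then $L$ is not proportional to $x$, and $Q'\sim Q$. If $c\ne0$, then either $L$ involves $z$ or $Q'$ is of type (I), and again $Q'\sim Q$. In particular, we now know that every binary system is determined.

\textit{Type (III), $s\ge3$.} Suppose that $P(\bt')=P(\bt)$ for some $\bt'\in k^2$ independent of $\bt$. Then all forms of $P$ are diagonal in the basis $\bt+\bt'$, $\bt'-\bt$. So we may take $P=(x^2,y^2)$ and $\ell=x+y$, which gives (E4). Suppose next that $P(\bt)=0$ and $\psi(\bt)\ne0$. Then we may take $\ell=x$ and $P=(x^2,xy)$, which gives (E5).

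In all other cases, every solution of $P(\bt')=P(\bt)$ is a multiple of $\bt$ and satisfies $\psi(\bt')=\psi(\bt)$. Hence $(P(\bt),\psi(\bt))$ is the only element of $S(Q)$ lying over $P(\bt)$. Since the binary system $P$ is determined, we may assume $Q'=(P,C)$. Then $C(\bt,z)=\psi(\bt)$ for all $z\in k$, so $C=\psi+\ell L$ with $L$ linear. If $L$ involves $z$, then $Q'\sim Q$. Otherwise $Q'$ is binary, hence determined, and the same conclusion holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} M. Bhargava and I. Varma, The mean number of 3-torsion elements in the class groups and ideal groups of quadratic orders, \textit{Proc. London Math. Soc.} 112 (2016), 235--266.

\bibitem{Ca} J. W. S. Cassels, Second descents for elliptic curves, \textit{J. Reine Angew. Math.} 494 (1998), 101--127.

\bibitem{CSS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P. Swinnerton-Dyer, Intersections of two quadrics and Ch\^atelet surfaces I, II, \textit{J. Reine Angew. Math.} 373 (1987), 37--107; 374 (1987), 72--168.

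\bibitem{DH} H. Davenport and H. Heilbronn, On the density of discriminants of cubic fields II, \textit{Proc. Roy. Soc. London Ser. A} 322 (1971), 405--420.

\bibitem{GZ} B. Gross and D. Zagier, Heegner points and derivatives of $L$-series, \textit{Invent. Math.} 84 (1986), 225--320.

\bibitem{Ju} J. Ju, Ternary quadratic forms representing same integers, arXiv:2002.02205.

\bibitem{KL} D. Kriz and C. Li, Heegner points at Eisenstein primes and twists of elliptic curves, arXiv:1609.06687 (whose numbering we follow). Published as part of: Goldfeld's conjecture and congruences between Heegner points, \textit{Forum Math. Sigma} 7 (2019), e15.

\bibitem{Ma} B. Mazur, Modular curves and the Eisenstein ideal, \textit{Publ. Math. IH\'ES} 47 (1977), 33--186.

\bibitem{OT} R. Oishi-Tomiyasu, On positive-definite ternary quadratic forms with the same representations over $\mathbb Z$, arXiv:1703.08854.

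\bibitem{OM} O. T. O'Meara, \textit{Introduction to Quadratic Forms}, Springer, 1963.

\bibitem{OA} OpenAI, Goldfeld's analytic density conjecture and the 2-converse for elliptic curves, preprint (2026), github.com/openai/math.

\bibitem{Ro} D. Rohrlich, Variation of the root number in families of elliptic curves, \textit{Compositio Math.} 87 (1993), 119--151.

\bibitem{Sch} A. Schiemann, Ternary positive definite quadratic forms are determined by their theta series, \textit{Math. Ann.} 308 (1997), 507--517.

\bibitem{Se} J.-P. Serre, \textit{Lectures on the Mordell--Weil Theorem}, Vieweg, 1989.

\bibitem{Sm} A. Smith, The Birch and Swinnerton-Dyer conjecture implies Goldfeld's conjecture, arXiv:2503.17619.

\end{thebibliography}

\end{document}
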